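\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Negative weight derivations in arbitrary characteristic]{Negative weight derivations on Jacobian algebras and complete intersections in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=\K[x_1,\cdots,x_n]/(f_1,\cdots,f_n)$ be a finite-dimensional algebra over an arbitrary field $\K$, where the variables have positive integer weights and the $f_i$ are weighted homogeneous of degree at most $d$. We prove that if $A$ has a nonzero derivation of weight $-s<0$, then $\K$ has characteristic $p>0$ and
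$$ps\leq d.$$
The inequality is sharp for all $p$ and $s$. Thus the conjectures of Yau and Halperin, recently proved in characteristic zero, hold in every characteristic $p>d$, whatever the number of variables. A refinement of the inequality also implies Ma's result for $p>\dim_\K A$. For Jacobian algebras the threshold can be divided by the smallest weight, and we show that this is false for general complete intersections.
\end{abstract}
\maketitle

\section{Introduction}
Let $\varphi\in\C[x_1,\cdots,x_n]$ be a weighted homogeneous polynomial defining an isolated hypersurface singularity. By the Mather--Yau theorem \cite{MY}, the singularity can be recovered from its dimension and its Jacobian algebra
$$\left.\C[x_1,\cdots,x_n]\middle/\left(\frac{\partial\varphi}{\partial x_1},\cdots,\frac{\partial\varphi}{\partial x_n}\right)\right..$$
This algebra is graded, and so is its Lie algebra of derivations. Yau's conjecture says that no nonzero derivation has negative weight. It is the hypothesis behind the micro-local characterization of quasi-homogeneous singularities in \cite{XY}. Halperin's conjecture \cite[p.~516]{FHT}, in its algebraic form \cite{Mei}, makes the same prediction for every positively graded Artinian complete intersection $A$ over a field $\K$ of characteristic zero. The absence of negative weight derivations is known in the following cases, among others:
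\begin{itemize}
\item complex Jacobian algebras in at most three variables (\cite{CXY});
\item all Jacobian algebras in characteristic zero (Chen, Liu, Yau and Zuo \cite[Theorem 1.1]{CLYZ}; see also Ma \cite{Ma1});
\item all $A$ in characteristic zero (Ma \cite[Main Theorem A]{Ma2});
\item all $A$ in characteristic $p>\dim_\K A$ (Ma \cite[Main Theorem B]{Ma2}).
\end{itemize}

Some condition on the characteristic is needed: $\partial/\partial x$ acts on the Jacobian algebra $\K[x]/(x^p)$ of $x^{p+1}$ (\cite[Remark 1.2]{CLYZ}), and it is not enough that $p\nmid\dim_\K A$ (\cite[Example 1.1]{Ma2}). However, $\dim_\K A\geq 2^n$ when $A$ has embedding dimension $n$. For a given prime $p$, the last result above therefore applies only in embedding dimension less than $\log_2p$.

Our main result bounds the weight of a derivation in every characteristic, with no restriction on the number of variables.

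\begin{thm}\label{mthm}
Let $S=\K[x_1,\cdots,x_n]$ be a polynomial ring with positive integer weights over any field $\K$. Let $f_1,\cdots,f_n\in S$ be weighted homogeneous of positive degrees, the largest of which is $d$, and assume that $A=S/(f_1,\cdots,f_n)$ is finite-dimensional. Suppose that $D$ is a nonzero derivation on $A$ of weight $-s<0$, and let $W$ be the set of weights of the variables which are not annihilated by $D$. Then $\K$ has characteristic $p>0$ and
\begin{equation}\label{eq:main}
ps\leq d\left(1-\prod_{w\in W}\Bigl(1-\frac sw\Bigr)\right).
\end{equation}
In particular,
\begin{equation}\label{eq:two}
ps\leq d\qquad\text{and}\qquad p\leq \sum_{w\in W}\frac dw.
\end{equation}
\end{thm}

Each $w\in W$ is counted once and satisfies $w\geq s$, so \eqref{eq:two} is immediate from \eqref{eq:main}.

\begin{rem}
Equality holds in \eqref{eq:main} for any prime $p$, any $s>0$ and $W=\{w\}$ with any $w\geq s$. Give $y$ the weight $w$. If $w=s$, take $\partial/\partial y$ on $\K[y]/(y^p)$; here $ps=d$. If $w>s$, give $x$ the weight $w-s$ and take $x\,\partial/\partial y$ on $\K[x,y]/(x^2,y^p)$. We do not claim that equality is attained for every set $W$.
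\end{rem}

\begin{cor}\label{cor:primes}
The algebra $A$ has no nonzero negative weight derivation if the characteristic of $\K$ is zero, or larger than $d$, or larger than $\dim_\K A$.
\end{cor}

The second case is new. The other two are the theorems of \cite{Ma2}, which are thus both contained in Theorem \ref{mthm}. As usual, there is a consequence for fibrations.

\begin{cor}\label{cor:top}
Let $F$ be a space such that $H^*(F;\F_p)$ is a finite-dimensional complete intersection with generators of positive even degrees and relations of degrees less than $2p$. Let $F\to E\to B$ be a Serre fibration, with $B$ path-connected and $\pi_1(B)$ acting trivially on $H^*(F;\F_p)$. Then its mod $p$ Serre spectral sequence collapses at $E_2$.
\end{cor}

Let $w_{\min}$ be the smallest weight of a variable. The examples above all contain a $p$-th power, which suggests that $p>d/w_{\min}$ should already exclude negative weight derivations. A bound of this type does hold for Jacobian algebras, but it fails for complete intersections in general.

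\begin{thm}\label{thm:jac}
Let $\K$ have characteristic $p>0$. Let $\varphi\in S$ be weighted homogeneous with finite-dimensional Jacobian algebra, and assume that every weight is at most $\frac12\deg\varphi$. If the Jacobian algebra has a nonzero derivation of weight $-s<0$, then
$$\deg\varphi\geq p\,w_{\min}+s.$$
In particular, Yau's conjecture holds whenever $p\geq\deg\varphi/w_{\min}$.
\end{thm}

The assumption on the weights is automatic if $\varphi$ has multiplicity at least three, since a pure power of each variable occurs in some partial derivative. Equality holds for $\varphi=x^{p+1}$.

\begin{thm}\label{thm:ex}
Let $\K$ be algebraically closed of characteristic $p\geq 11$. There is an algebra $A$ as in Theorem \ref{mthm} with $w_{\min}=3$ and $d=2p+10<p\,w_{\min}$ which has a nonzero derivation of weight $-1$.
\end{thm}

The proof of Theorem \ref{mthm} builds on two earlier ideas. From \cite{Ma2} we take the idea of applying a power of Frobenius to the linear equations for $D$ and dividing a solution by powers of the $f_i$. In \cite{Ma2} this is combined with tame ramification along a flag of subvarieties, and $p>\dim_\K A$ is assumed in order to ensure tameness. From \cite{CLYZ} we take the idea of following the flow of a negative weight vector field to a contradiction with the finiteness of $A$. The vector field obtained by division has purely inseparable coefficients and has no flow. The main new point is that it still has polynomial integral curves once the fractional powers of the time variable are discarded, and that these curves can replace ramification theory. The proof of Theorem \ref{thm:jac} is an adaptation of the argument of \cite{CLYZ}.

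\section{Preliminaries}
This section fixes notation and collects some elementary facts. Let $w_j$ be the weight of $x_j$, let $\partial_j=\partial/\partial x_j$, and let $\m=(x_1,\cdots,x_n)$. Degrees in $S$ are weighted degrees. We number the relations so that their degrees satisfy $d_1\leq\cdots\leq d_n=d$, and we put
$$J_i=(f_1,\cdots,f_i),\qquad I=J_n,\qquad N=\dim_\K A,$$
with $J_0=0$ and $d_0=0$. The $f_i$ form a homogeneous system of parameters, hence a regular sequence. So $S$ is a graded free module over the polynomial ring $\K[f_1,\cdots,f_n]$, and $N=\prod_i d_i/w_i$; see \cite{BH}.

\subsection{Derivations}
A $\K$-derivation $D$ on $A$ has weight $-s$ if $D(A_k)\subseteq A_{k-s}$ for all $k$. Choose $a_j\in S_{w_j-s}$ representing $D(x_j)$, with $a_j=0$ whenever $D(x_j)=0$. Then
\begin{equation}\label{eq:der}
\sum_{j=1}^n a_j\,\partial_jf_m\in I\qquad(m=1,\cdots,n).
\end{equation}
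Conversely, elements $a_j\in S_{w_j-s}$ satisfying \eqref{eq:der} define a derivation of weight $-s$, which is nonzero exactly when some $a_j\notin I$.

\subsection{\texorpdfstring{$\m$}{m}-primary ideals and valuations}
Since $A$ is graded and finite-dimensional, there is $M>0$ with $x_j^M\in I$ for all $j$. In particular a pure power of $x_j$ occurs in some $f_m$, so $w_j\leq d$. Valuations take values in $\R\cup\{\infty\}$.

\begin{lem}\label{lem:proper}
Let $\nu$ be a valuation on a domain containing $\K$, trivial on $\K$. Let $X=(X_1,\cdots,X_n)$ have entries in this domain, and let $c\in\R$. If $\nu(f_m(X))>cd_m$ for all $m$, then $\nu(X_j)>cw_j$ for all $j$.
\end{lem}

\begin{proof}
Suppose that $c'=\min_j\nu(X_j)/w_j\leq c$, and let the minimum be attained at $j$. Write $x_j^M=\sum_m g_mf_m$ with $g_m\in S_{Mw_j-d_m}$. Then $\nu(g_m(X))\geq c'(Mw_j-d_m)$ and $\nu(f_m(X))>c'd_m$. Hence $\nu(X_j^M)>c'Mw_j$, a contradiction.
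\end{proof}

\subsection{Expansions in the relations}\label{sec:exp}
Fix a graded subspace $H$ with $S=H\oplus I$. Every $b\in S$ has a unique expansion
$$b=\sum_{\gamma\in\N^n}f^\gamma b_\gamma,\qquad f^\gamma=f_1^{\gamma_1}\cdots f_n^{\gamma_n},\quad b_\gamma\in H.$$
Put $\supp b=\{\gamma\mid b_\gamma\neq0\}$. If $b$ is homogeneous, all terms of the expansion have degree $\deg b$, so $\sum_m\gamma_md_m\leq\deg b$ for $\gamma\in\supp b$.

We order exponent vectors componentwise and write $\gamma_{\leq i}=(\gamma_1,\cdots,\gamma_i)$. For $E\subseteq\N^n$, an element $b$ lies in the ideal $(f^\gamma\mid\gamma\in E)$ if and only if each element of $\supp b$ is greater than or equal to some element of $E$.

Given positive integers $L_1,\cdots,L_n$ and $0\leq i\leq n$, define
$$\ord_i(b)=\min\Bigl\{\sum_{m>i}L_m\gamma_m\ \Bigm|\ \gamma\in\supp b,\ \gamma_{\leq i}=0\Bigr\}.$$
Thus $\ord_i(b)=\infty$ exactly when $b\in J_i$.

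\subsection{Hasse derivatives}\label{sec:hasse}
The operators $\partial^{[\kappa]}$, $\kappa\in\N^n$, are defined by
$$b(x+y)=\sum_\kappa(\partial^{[\kappa]}b)(x)\,y^\kappa.$$
They commute with translations. Put $|\kappa|=\sum_j\kappa_j$. By the product rule, $\partial^{[\kappa]}(f^\gamma b)$ is divisible by $\prod_mf_m^{\max(\gamma_m-|\kappa|,0)}$. If $q>|\kappa|$ is a power of the characteristic $p>0$, then $\partial^{[\kappa]}(a^qb)=a^q\partial^{[\kappa]}b$.

\subsection{Polynomials in one variable}\label{sec:one}
Let $\Omega$ be an algebraically closed field of characteristic $p>0$ with a valuation $v$. For $r\in\R$, the Gauss valuation on $\Omega[\tau]$ is
$$v_r\Bigl(\sum_kc_k\tau^k\Bigr)=\min_k\bigl(v(c_k)+kr\bigr).$$
For a fixed nonzero polynomial this is a continuous function of $r$. The integers $1,\cdots,p-1$ have valuation zero, so
\begin{equation}\label{eq:int}
v_r(G-G(0))=v_r(G')+r\qquad\text{if }\deg G<p.
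\end{equation}
For a power $q$ of $p$, we use the standard splitting of Frobenius
$$\Pi\Bigl(\sum_kc_k\tau^k\Bigr)=\sum_kc_{qk}^{1/q}\,\tau^k.$$
It is additive, and for $G,G_1\in\Omega[\tau]$ it satisfies
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi(G_1^q\,G)&=G_1\Pi(G),&\qquad \Pi(G)(0)&=G(0)^{1/q},\\
\deg\Pi(G)&\leq(\deg G)/q,& v_r(\Pi(G))&\geq v_r(G)/q.
\end{aligned}
\end{equation}

\section{Proof of the main result}
We keep the notation of Section 2, and $D$ is as in Theorem \ref{mthm}. We begin with the usual passage to positive characteristic; compare \cite[Section 2.4]{Ma2}.

\begin{lem}\label{lem:reduce}
It suffices to prove \eqref{eq:main} over algebraically closed fields of positive characteristic.
\end{lem}

\begin{proof}
Extending $\K$ does not affect the hypotheses, so we only have to exclude characteristic zero. Suppose that $\K$ has characteristic zero. Choose $j$ with $a_j\notin I$ and a linear form $\ell$ on $S_{w_j-s}$ which vanishes on $I\cap S_{w_j-s}$ and has $\ell(a_j)=1$. Write the sums \eqref{eq:der} and the powers $x_k^M$ as combinations of $f_1,\cdots,f_n$. Let $R\subseteq\K$ be the subring generated by the coefficients of all these polynomials and by the values of $\ell$ on monomials.

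The quotient of $R[1/d!]$ by a maximal ideal is a finite field of characteristic $p>d$. All the chosen identities persist over this field. They give a finite-dimensional complete intersection with the same weights and degrees, and with a nonzero derivation of weight $-s$. This contradicts $ps\leq d$.
\end{proof}

For the rest of this section $\K$ is algebraically closed of characteristic $p>0$. Put $\delta=s/d$, and fix positive integers $L_n,L_{n-1},\cdots,L_1$ such that
\begin{equation}\label{eq:L}
\delta L_l\geq3\sum_{m>l}L_m\qquad(l=1,\cdots,n).
\end{equation}
These integers define the functions $\ord_i$. For a power $q$ of $p$ and a vector $U=(U_1,\cdots,U_n)\in S^n$, we write, as in \cite{Ma2},
$$[f_m,U]_q=\sum_{j=1}^n(\partial_jf_m)^q\,U_j.$$

The next proposition is the algebraic heart of the proof. Informally, it gives a vector field $\sum_jU_j^{1/q}\partial_j$ which does not move the variables occurring in $f_1,\cdots,f_i$, and which changes the other relations very slowly.

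\begin{prop}\label{prop:field}
For every power $q$ of $p$ there are $0\leq i<n$ and homogeneous $U_1,\cdots,U_n\in S$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] If $U_j\neq0$, then $w_j\in W$, $w_j>d_i$ and $\deg U_j\leq q(w_j-s)$, and $U_j$ involves only variables of weight less than $w_j$.
\item[\textup{(2)}] The number $\mu=\min_j\ord_i(U_j)$ is finite.
\item[\textup{(3)}] $\ord_i([f_m,U]_q)\geq\mu+2qL_m$ for every $m>i$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $I^{[q]}=(f_1^q,\cdots,f_n^q)$. Let $b_j$ be the sum of those terms in the expansion of $a_j^q$ whose exponents lie in $\{0,\cdots,q-1\}^n$, and set
$$\Gamma=\bigcup_j\supp b_j.$$
The ring $S$ is free over its subring of $q$-th powers, with a basis containing $1$. Hence $a_j\notin I$ implies $a_j^q\notin I^{[q]}$, and $\Gamma$ is not empty.

\smallskip
\emph{Step 1: a triangular representative.} Let $\pi_j:S\to S$ be the homomorphism which sets all variables of weight at least $w_j$ equal to zero, and let $k(j)$ be the number of indices $m$ with $d_m<w_j$. Then $\pi_j$ fixes $a_j$ and $f_1,\cdots,f_{k(j)}$. Put $V_j=\pi_j(b_j)\in S_{q(w_j-s)}$. For degree reasons $a_j^q-b_j\in(f_1^q,\cdots,f_{k(j)}^q)$. Applying $\pi_j$, we get
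\begin{equation}\label{eq:cong}
V_j\equiv a_j^q\equiv b_j\pmod{I^{[q]}}.
\end{equation}
In particular, $\Gamma$ consists of those elements of $\Sigma=\bigcup_j\supp V_j$ whose entries are all less than $q$. We claim:
\begin{itemize}
\item[($*$)] if $\gamma\in\Sigma$, $1\leq l\leq n$ and $\gamma_1,\cdots,\gamma_{l-1}<q$, then there is $\gamma'\in\Gamma$ with $\gamma'_{\leq l}\leq\gamma_{\leq l}$.
\end{itemize}
Indeed, let $\gamma\in\supp V_j$ and $k=k(j)$. Since $\deg V_j<qw_j$, we have $\gamma_m<q$ for $m>k$. So if $l>k$, then $\gamma$ itself lies in $\Gamma$. Suppose that $l\leq k$. The element $b_j$ lies in the ideal generated by the products $f_1^{\gamma'_1}\cdots f_k^{\gamma'_k}$ with $\gamma'\in\supp b_j$. These products are fixed by $\pi_j$, so $V_j$ lies in the same ideal. Hence $\gamma_{\leq k}\geq\gamma'_{\leq k}$ for some $\gamma'\in\supp b_j$. This proves ($*$).

By \eqref{eq:cong} and the $q$-th power of \eqref{eq:der}, the element $[f_m,V]_q$ lies in $I^{[q]}$. It is homogeneous of degree $q(d_m-s)<qd_m$. Therefore:
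\begin{itemize}
\item[($**$)] every $\varepsilon\in\supp[f_m,V]_q$ has $\varepsilon_l\geq q$ for some $l<m$.
\end{itemize}

\smallskip
\emph{Step 2: division.} Put $\Gamma_l=\{\gamma_{\leq l}\mid\gamma\in\Gamma\}$. Let $i\geq1$ be the largest index such that $\Gamma_i$ has a minimal element $\beta$ with
$$\beta_i>(1-\delta)q,$$
and fix such a $\beta$. If there is no such index, put $i=0$ and let $\beta$ be the empty vector. Write $f^\beta=f_1^{\beta_1}\cdots f_i^{\beta_i}$ and $\mathfrak a=(f_1^{\beta_1+1},\cdots,f_i^{\beta_i+1})$.

If $\gamma\in\Sigma$ and $\gamma_{\leq i}\leq\beta$, then $\gamma_{\leq i}=\beta$, by ($*$) and the minimality of $\beta$. For every other $\gamma\in\Sigma$ we have $f^\gamma\in\mathfrak a$. So there are homogeneous $U_j$ of degree $q(w_j-s)-\deg f^\beta$ with
\begin{equation}\label{eq:div}
V_j\equiv f^\beta U_j\pmod{\mathfrak a}.
\end{equation}
If $w_j\notin W$, then $V_j=0$ and we take $U_j=0$. If $w_j\leq d_i$, then $i\geq 1$ and
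$$\deg f^\beta\geq\beta_id_i>q(1-\delta)d_i\geq q(d_i-s)\geq q(w_j-s),$$
so again $U_j=0$. If $w_j>d_i$, then $\pi_j$ fixes $V_j$ and $f_1,\cdots,f_i$, so we may replace $U_j$ by $\pi_j(U_j)$ in \eqref{eq:div}. Now (1) holds.

Write $L(\gamma)=\sum_{m>i}L_m\gamma_m$. No exponent $\gamma$ with $\gamma_{\leq i}=\beta$ occurs in an element of $\mathfrak a$. Consequently,
\begin{equation}\label{eq:ord}
\ord_i(b')=\min\{L(\gamma)\mid\gamma\in\supp b,\ \gamma_{\leq i}=\beta\}\quad\text{if }b-f^\beta b'\in\mathfrak a.
\end{equation}
It follows that
\begin{equation}\label{eq:mu}
\mu\leq L(\gamma')\qquad\text{for all }\gamma'\in\Gamma\text{ with }\gamma'_{\leq i}=\beta.
\end{equation}
Such a $\gamma'$ exists, which gives (2). Thus some $U_j$ is nonzero, and $d_i<w_j\leq d$ shows that $i<n$.

\smallskip
\emph{Step 3: the estimate.} By \eqref{eq:div}, $[f_m,V]_q\equiv f^\beta[f_m,U]_q$ modulo $\mathfrak a$. In view of \eqref{eq:ord}, we must show that $L(\varepsilon)\geq\mu+2qL_m$ whenever $\varepsilon\in\supp[f_m,V]_q$ and $\varepsilon_{\leq i}=\beta$.

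Let $l$ be the least index with $\varepsilon_l\geq q$. The entries of $\beta$ are less than $q$, so ($**$) gives $i<l<m$. Since $[f_m,V]_q\in(V_1,\cdots,V_n)$, there is $\gamma\in\Sigma$ with $\gamma\leq\varepsilon$. By ($*$), there is $\gamma'\in\Gamma$ with $\gamma'_{\leq l}\leq\varepsilon_{\leq l}$, and we may choose it so that $\gamma'_{\leq l}$ is minimal in $\Gamma_l$. The minimality of $\beta$ gives $\gamma'_{\leq i}=\beta$, and the maximality of $i$ gives $\gamma'_l\leq(1-\delta)q$. All entries of $\gamma'$ are less than $q$, so \eqref{eq:L} yields
$$L(\varepsilon)-L(\gamma')\geq\delta qL_l-q\sum_{k>l}L_k\geq2q\sum_{k>l}L_k\geq2qL_m.$$
Together with \eqref{eq:mu}, this proves (3).
\end{proof}

The $U_j$ may be nilpotent modulo $J_i$, and then their values at points of the zero set of $J_i$ tell us nothing. We detect them by differential operators, in the manner of Noetherian operators. It is important that the constant below does not depend on $q$.

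\begin{lem}\label{lem:op}
Let $0\leq i<n$. There are an algebraically closed field $\Omega\supseteq\K$ with a valuation $v$ trivial on $\K$, a constant $C\geq0$, and finitely many pairs $(\xi,\Lambda)$, where $\xi\in\Omega^n$ and
$$\Lambda=\sum_{|\kappa|<N}c_\kappa\partial^{[\kappa]},\qquad c_\kappa\in\Omega,\quad v(c_\kappa)\geq-C,$$
such that
\begin{enumerate}
\item[\textup{(1)}] $f_m(\xi)=0$ for $m\leq i$, and $v(f_m(\xi))=L_m$ for $m>i$;
\item[\textup{(2)}] $(\Lambda b)(\xi)=0$ for every $b\in J_i\,\Omega[x_1,\cdots,x_n]$;
\item[\textup{(3)}] for every $b\in S$, one of the pairs satisfies $v((\Lambda b)(\xi))\leq\ord_i(b)+C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be an algebraic closure of the rational function field $\K(t_{i+1},\cdots,t_n)$, and let $v$ extend the monomial valuation with $v(t_m)=L_m$. By Subsection \ref{sec:exp}, a basis of $H$ is an $\Omega$-basis of
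$$B=\Omega[x_1,\cdots,x_n]/(f_1,\cdots,f_i,\ f_{i+1}-t_{i+1},\cdots,f_n-t_n).$$
For $b\in S$, the least valuation of a coordinate of $b$ in this basis is $\ord_i(b)$.

The $N$-dimensional algebra $B$ is a product of local algebras, supported at points $\xi$ which satisfy (1). Choose a basis of the dual space of $B$ consisting of linear forms $\lambda$, each of which factors through one local factor. Such a form vanishes on the $N$-th power of the maximal ideal of the corresponding point $\xi$. By Taylor expansion, $\lambda(b)=(\Lambda b)(\xi)$ for an operator $\Lambda=\sum_{|\kappa|<N}c_\kappa\partial^{[\kappa]}$, and (2) holds.

The coordinate functions on $B$ are fixed $\Omega$-linear combinations of the forms $\lambda$. So $\ord_i(b)\geq\min_\lambda v(\lambda(b))-C$ for a constant $C$, which is (3). Finally, enlarge $C$ so that $v(c_\kappa)\geq-C$ for all the finitely many coefficients.
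\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
By Lemma \ref{lem:reduce}, it remains to prove \eqref{eq:main} over our field $\K$. For integers $u\geq0$ put
$$\theta(u)=\frac1s\left(1-\prod_{w\in W,\ w\leq u}\Bigl(1-\frac sw\Bigr)\right).$$
This function is nonnegative and nondecreasing, and
\begin{equation}\label{eq:theta}
w\,\theta(w)=1+(w-s)\,\theta(w-1)\qquad(w\in W).
\end{equation}
Assume that \eqref{eq:main} fails, that is, $d\,\theta(d)<p$.

Apply Lemma \ref{lem:op} to each $i=0,\cdots,n-1$, and let $C$ be the largest of the resulting constants. Put $C'=C+N\sum_mL_m$, and fix a power $q$ of $p$ with
$$q\geq\max(N,\ C+C').$$
Take $i$, $U$ and $\mu$ from Proposition \ref{prop:field}, and take the valued field $(\Omega,v)$ attached to this $i$. By Lemma \ref{lem:op}(3), there are an index $j_0$ and a pair $(\xi,\Lambda)$ such that
\begin{equation}\label{eq:speed}
v\bigl((\Lambda U_{j_0})(\xi)\bigr)\leq\mu+C.
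\end{equation}
We shall construct a polynomial curve through $\xi$ which moves far away from the origin while all the $f_m$ stay small.

\smallskip
\emph{Step 1: the curve.} We claim that there is $X=(X_1,\cdots,X_n)\in\Omega[\tau]^n$ with
\begin{equation}\label{eq:ode}
X(0)=\xi,\qquad X_j'=\Pi\bigl((\Lambda U_j)(X)\bigr),\qquad\deg X_j\leq w_j\theta(w_j).
\end{equation}
We construct the $X_j$ in order of increasing weight. If $U_j=0$, put $X_j=\xi_j$. Otherwise $w_j\in W$, and the monomials of $\Lambda U_j$ have degree at most $q(w_j-s)$ and involve only variables of weight less than $w_j$. So $\Pi((\Lambda U_j)(X))$ is already defined. By \eqref{eq:Pi} and \eqref{eq:theta}, its degree is at most
$$(w_j-s)\theta(w_j-1)=w_j\theta(w_j)-1<p-1.$$
It can therefore be integrated term by term, and this gives $X_j$.

If $w_j\leq d_i$, then $U_j=0$ and $X_j$ is constant. So for any $\tau_0\in\Omega$, the translation by $X(\tau_0)-\xi$ fixes the polynomials $f_1,\cdots,f_i$. It also commutes with $\Lambda$. Lemma \ref{lem:op}(2) now gives
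\begin{equation}\label{eq:kill}
(\Lambda b)(X)=0\qquad\text{for all }b\in J_i.
\end{equation}

Put $F_m=f_m(X)$. Then $F_m=0$ for $m\leq i$, and $v(F_m(0))=L_m$ for $m>i$. Moreover $\deg F_m\leq d\,\theta(d)<p$. Since $q\geq N$, the operator $\Lambda$ commutes with multiplication by $q$-th powers. The chain rule and \eqref{eq:Pi} give
\begin{equation}\label{eq:chain}
F_m'=\sum_j(\partial_jf_m)(X)\,\Pi\bigl((\Lambda U_j)(X)\bigr)=\Pi\bigl((\Lambda[f_m,U]_q)(X)\bigr).
\end{equation}

\smallskip
\emph{Step 2: two estimates.} Call $r\in\R$ admissible if
$$v_r(F_m-F_m(0))\geq L_m\qquad\text{for all }m>i.$$
Let $r$ be admissible. Then $v_r(F_m)\geq L_m>0$ for all $m$, so Lemma \ref{lem:proper} with $c=0$ gives $v_r(X_j)>0$ for all $j$. The coefficient of $\tau$ in $X_{j_0}$ is $(\Lambda U_{j_0})(\xi)^{1/q}$. Hence \eqref{eq:speed} gives
\begin{equation}\label{eq:lower}
r+\frac{\mu+C}q\geq v_r(X_{j_0})>0.
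\end{equation}

We also have $v_r(g(X))\geq0$ for every $g\in S$. Let $b\in S$. By \eqref{eq:kill}, only the terms $f^\gamma b_\gamma$ with $\gamma_{\leq i}=0$ contribute to $(\Lambda b)(X)$. For such a term and $|\kappa|<N$, the divisibility in Subsection \ref{sec:hasse} shows that
$$v_r\bigl((\partial^{[\kappa]}(f^\gamma b_\gamma))(X)\bigr)\geq\sum_{m>i}(\gamma_m-N)L_m.$$
Therefore $v_r((\Lambda b)(X))\geq\ord_i(b)-C'$. Apply this to $b=[f_m,U]_q$. By \eqref{eq:int}, \eqref{eq:chain}, \eqref{eq:Pi} and Proposition \ref{prop:field}(3), we obtain for $m>i$
$$v_r(F_m-F_m(0))=r+v_r(F_m')\geq r+\frac{\mu-C'}q+2L_m.$$
Combining this with \eqref{eq:lower} and $q\geq C+C'$, we find that
\begin{equation}\label{eq:strict}
v_r(F_m-F_m(0))>2L_m-\frac{C+C'}q\geq L_m\qquad\text{for all }m>i.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} The set of admissible $r$ is closed and contains all sufficiently large real numbers. By \eqref{eq:strict} it is open, so it is all of $\R$. This contradicts \eqref{eq:lower}.
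\end{proof}

\section{Consequences and further results}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
The first two cases are immediate from Theorem \ref{mthm}. For the third, let $D$ be a nonzero derivation of weight $-s<0$ in characteristic $p$. We prove that $p\leq N$ by induction on $n$.

A relation outside $\m^2$ can be used to eliminate a variable, so we may assume that $I\subseteq\m^2$ and $w_1\leq\cdots\leq w_n$. At least $n-j+1$ relations remain nonzero when $x_1,\cdots,x_{j-1}$ are set equal to zero, and each of them has degree at least $2w_j$. This gives the inequalities $d_j\geq2w_j$ of Friedlander and Halperin \cite{FH}.

Suppose first that $w_{k+1}\leq d_k$ for all $k<n$. Then
$$\frac d{w_j}\leq\prod_{k\geq j}\frac{d_k}{w_k}\leq2^{1-j}N.$$
If $D(x_1)=0$, then \eqref{eq:two} gives $p\leq\sum_{j\geq2}d/w_j<N$. Otherwise $D(x_1)$ is a nonzero constant $c$. The commutator of $D$ with multiplication by $x_1$ is then $c\cdot\mathrm{id}_A$, and taking traces shows that $p\mid N$.

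Now suppose that $d_k<w_{k+1}$ for some $k<n$. We use Markl's fibration argument \cite{Mar}. The algebras
$$A'=\K[x_1,\cdots,x_k]/(f_1,\cdots,f_k),\qquad A''=A/(x_1,\cdots,x_k)$$
are Artinian complete intersections in fewer variables, and $N=\dim A'\cdot\dim A''$. By Nakayama's lemma and this equality, $A$ is free over $A'$. For degree reasons $D(A')\subseteq A'$. If $D|_{A'}\neq0$, induction gives $p\leq\dim A'$. Otherwise $D$ is $A'$-linear. Let $\n$ be the maximal ideal of $A'$, and let $e$ be maximal with $D(A)\subseteq\n^eA$. Then $D$ induces a nonzero derivation
$$A''\longrightarrow\n^eA/\n^{e+1}A\cong(\n^e/\n^{e+1})\otimes_\K A''.$$
Its components in a homogeneous basis of $\n^e/\n^{e+1}$ are derivations on $A''$ of weight at most $-s$. One of them is nonzero, so $p\leq\dim A''$ by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Take coefficients in $\F_p$. A nonzero derivation of negative degree on $H^*(F)$ has even degree $-s\leq-2$, so by Theorem \ref{mthm} there would be a relation of degree at least $2p$. Hence there is no such derivation.

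The rest is standard (compare \cite{Mei}). Suppose that $E_r=E_2=H^*(B)\otimes H^*(F)$. Restricting $d_r$ to $H^*(F)$ and composing with any linear form on $H^r(B)$ gives a derivation of degree $1-r$ on $H^*(F)$, which must be zero. So $d_r$ vanishes on both factors, and $d_r=0$.
\end{proof}

\subsection{Jacobian algebras}
We follow \cite[Section 3]{CLYZ}. The additional observation is that the auxiliary vector field used there has weight less than $-w_{\min}$, so that its flow still exists in characteristic $p$.

\begin{proof}[Proof of Theorem \ref{thm:jac}]
Write $e=\deg\varphi$, $\varphi_j=\partial_j\varphi$ and $I=(\varphi_1,\cdots,\varphi_n)$. Let $a_1,\cdots,a_n$ represent a nonzero derivation of weight $-s$, and assume that $e-s<p\,w_{\min}$.

Put $g=\sum_ja_j\varphi_j$. The coefficients of any syzygy of a regular sequence lie in the ideal which it generates, so $g\neq0$. By \eqref{eq:der},
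$$\partial_kg=\sum_j(\partial_ka_j)\varphi_j+\sum_ja_j\partial_j\varphi_k\in I\qquad\text{for all }k.$$
Since $0<\deg g=e-s<p\,w_{\min}$, the polynomial $g$ is not constant and all its exponents are less than $p$. Choose a variable occurring in $g$ whose weight $u$ is as large as possible, and let $h$ be the derivative of $g$ with respect to it. Then $h$ is a nonzero element of $I$ which involves only variables of weight at most $u$.

Thus $h=V(\varphi)$ for a nonzero derivation $V$ on $S$ of weight $-\rho$, where $\rho=u+s$. This derivation annihilates all variables of weight less than $\rho$. Hence $V(h)=0$ and $u<\rho\leq e/2$. Note also that $p\rho\geq p\,w_{\min}+s>e$.

Define $\Phi_\tau\in S[\tau]^n$ by $\Phi_{\tau,j}=\sum_{\ell<p}\tau^\ell V^\ell(x_j)/\ell!$. For homogeneous $b$ of degree at most $e$ we have
$$b(\Phi_\tau)=\sum_{\ell<p}\frac{\tau^\ell}{\ell!}V^\ell(b).$$
This follows for monomials by induction from the Leibniz rule, because $V^{\ell_1}(b_1)V^{\ell_2}(b_2)=0$ when $\ell_1+\ell_2\geq p$ and $\deg(b_1b_2)\leq e$. It implies that $\Phi_{-\tau}(\Phi_\tau)=x$ and $\varphi=\varphi(\Phi_{-\tau})+\tau h$. Differentiate the last identity with respect to $x_k$ and substitute $\Phi_\tau$ for $x$. As $\Phi_\tau$ fixes the variables of $h$, we get
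\begin{equation}\label{eq:grad}
\varphi_k(\Phi_\tau)=\sum_j\varphi_j\sum_{\ell<p}\frac{(-\tau)^\ell}{\ell!}\bigl(\partial_kV^\ell(x_j)\bigr)(\Phi_\tau)+\tau\,\partial_kh.
\end{equation}

Let $\lambda=\max_j(\deg_\tau\Phi_{\tau,j})/w_j$. Since $V\neq0$, we have $\lambda\geq2/e$. A nonzero term of the double sum in \eqref{eq:grad} has $\ell\leq\lambda w_j$, and its degree in $\tau$ is at most
$$\ell(1-\lambda\rho)+\lambda(w_j-w_k)<\lambda(2w_j-w_k)\leq\lambda(e-w_k).$$
If $\partial_kh\neq0$, then $w_k\leq u<e/2$, so the last term has degree $1<\lambda(e-w_k)$. Hence $\deg_\tau\varphi_k(\Phi_\tau)<\lambda\deg\varphi_k$ for all $k$. Lemma \ref{lem:proper}, with $\nu=-\deg_\tau$ and $c=-\lambda$, gives $\deg_\tau\Phi_{\tau,j}<\lambda w_j$ for all $j$. This contradicts the definition of $\lambda$.
\end{proof}

\subsection{An example with relations of small degree}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
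Put $h=(p-1)/2$. Take variables $y_0,\cdots,y_{p-1}$, where $y_j$ has weight $\omega_j=p+2-j$. For $h\leq k\leq p-1$, take further variables $u_k$ and $v_k$ of weights $3$ and $4$. The derivation
$$D=\sum_{j=0}^{p-2}y_{j+1}\frac{\partial}{\partial y_j}$$
has weight $-1$. Its $p$-th power is a derivation annihilating all variables, so $D^p=0$.

For $h\leq k\leq p-1$ and $a\in\{3,4\}$, put
$$g_{k,a}=D^{p-1}\bigl(y_{k-h}^2\,y_k^{a-2}\bigr).$$
This polynomial has degree $a\omega_k$, and $D(g_{k,a})=0$. The ideal $(y_{k+1},\cdots,y_{p-1})$ is $D$-stable, and the Leibniz rule gives
\begin{equation}\label{eq:g}
g_{k,a}\equiv\binom{p-1}hy_k^a=\pm y_k^a\pmod{(y_{k+1},\cdots,y_{p-1})}.
\end{equation}
For $0\leq j\leq k$, choose a monomial $M_{kj}$ in $u_k,v_k$ of degree $p+2+j$. This is possible because every integer at least $6$ is a sum of threes and fours. For scalars $c=(c_{kj})$, the polynomial
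$$G=y_0^2+\sum_{k=h}^{p-1}\sum_{j=0}^kc_{kj}M_{kj}\,y_j$$
is homogeneous of degree $2p+4$. Let $I$ be generated by
\begin{equation}\label{eq:uv}
u_k^{\omega_k}-g_{k,3},\qquad v_k^{\omega_k}-g_{k,4}\qquad(h\leq k\leq p-1)
\end{equation}
together with $G,D(G),\cdots,D^{p-1}(G)$. There are as many generators as variables, and the largest degree is $4\omega_h=2p+10$. The ideal $I$ is $D$-stable and contained in $\m^2$. Since $D(y_0)=y_1\notin I$, the induced derivation on the quotient is nonzero. It remains to choose $c$ so that the origin is the only zero of $I$.

Let $Y$ be the zero set of \eqref{eq:uv}. It is finite over the $y$-space, and its only point with $y=0$ is the origin. Every other point lies in one of the sets
$$Y_k=Y\cap\{y_k\neq0,\ y_{k+1}=\cdots=y_{p-1}=0\},\qquad\dim Y_k\leq k+1.$$
If $k<h$, then all the $u$- and $v$-coordinates vanish on $Y_k$ by \eqref{eq:g}. So $D^{2k}(G)=\binom{2k}ky_k^2\neq0$ on $Y_k$, for every $c$.

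Let $k\geq h$. By \eqref{eq:g}, $u_k$ and $v_k$ have no zeros on $Y_k$. At a given point of $Y_k$, the equations $D^\ell(G)=0$, $0\leq\ell\leq k$, are affine-linear in $c$. The coefficient of $c_{kj}$ in the $\ell$-th equation is zero for $j+\ell>k$, and is $M_{kj}y_k\neq0$ for $j+\ell=k$. So these $k+1$ equations are independent. Consequently the variety of pairs consisting of a point of $Y_k$ and a solution $c$ has dimension at most that of the $c$-space. Its nonempty fibers over the $c$-space are stable under weighted scaling, and hence have positive dimension. Thus it does not dominate the $c$-space. For general $c$, the ideal $I$ therefore has no zero on any $Y_k$.
\end{proof}

\begin{thebibliography}{CLYZ}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge Stud. Adv. Math. 39, Cambridge Univ. Press, 1993.

\bibitem[CLYZ]{CLYZ} B. Chen, Z. Liu, S. S.-T. Yau and H. Zuo, \emph{Non-existence of negative weight derivations on Jacobian algebras}, arXiv:2610.25615.

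\bibitem[CXY]{CXY} H. Chen, Y.-J. Xu and S. S.-T. Yau, \emph{Nonexistence of negative weight derivation of moduli algebras of weighted homogeneous singularities}, J. Algebra 172 (1995), 243--254.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem[FH]{FH} J. B. Friedlander and S. Halperin, \emph{An arithmetic characterization of the rational homotopy groups of certain spaces}, Invent. Math. 53 (1979), 117--133.

\bibitem[Ma1]{Ma1} G. Ma, \emph{Non-existence of negative weight derivations of the moduli algebras of isolated weighted homogeneous hypersurface singularities}, arXiv:2610.25177.

\bibitem[Ma2]{Ma2} G. Ma, \emph{The Halperin conjecture and negative derivations of weighted Artinian complete intersection algebras}, arXiv:2612.21004.

\bibitem[Mar]{Mar} M. Markl, \emph{Towards one conjecture on collapsing of the Serre spectral sequence}, Rend. Circ. Mat. Palermo (2) Suppl. 22 (1990), 151--159.

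\bibitem[MY]{MY} J. N. Mather and S. S.-T. Yau, \emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. 69 (1982), 243--251.

\bibitem[Mei]{Mei} W. Meier, \emph{Rational universal fibrations and flag manifolds}, Math. Ann. 258 (1982), 329--340.

\bibitem[XY]{XY} Y.-J. Xu and S. S.-T. Yau, \emph{Micro-local characterization of quasi-homogeneous singularities}, Amer. J. Math. 118 (1996), 389--399.

\end{thebibliography}

\end{document}
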